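\documentclass[prd,onecolumn,notitlepage,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\st}{{\rm st}}
\newcommand{\ir}{{\rm ir}}
\newcommand{\A}{{\cal A}}
\newcommand{\Sm}{{\cal S}}
\newcommand{\C}{{\cal C}}
\newcommand{\Lop}{{\cal L}}
\newcommand{\Pop}{{\cal P}}
\newcommand{\K}{{\sf K}}
\begin{document}
\title{Gravitomagnetic Love tensor of a slowly rotating body: relativistic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitomagnetic Love tensor of a slowly rotating body is known at leading post-Newtonian order. In the strong-field regime it has been modeled by an effective action with one resonance for each azimuthal integer $m$. I derive it here from the Einstein--Euler equations, for a barotropic body of any compactness and for every multipole order $\ell\geq2$, to leading order in the angular velocity $\Omega$ and at any fixed ratio of the tidal frequency to $\Omega$. The response is determined by the static and irrotational Love numbers and by a probability distribution of resonance frequencies. I prove that the distribution is real and bounded, and that for $|m|\geq2$ every corotating resonance frequency is smaller than $2\Omega$ in magnitude, however compact the body. Exact sum rules give the centroid and width of the distribution in terms of decoupled radial equations. The width never vanishes, so the one-resonance model is never exact. That model is instead the first level of a convergent continued fraction, for which I give error bounds. For a body of uniform density I obtain the first relativistic correction to the entire quadrupolar Love tensor in closed form.
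\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The tidal deformation of a neutron star in a compact binary affects the phase of the emitted gravitational waves, and so carries information about dense matter \cite{flanagan-hinderer}. Part of this deformation is gravitomagnetic in origin. It is small, but in a rotating star it resonates with the inertial modes during the inspiral \cite{flanagan-racine,poisson-res}, and it may matter for the next generation of detectors \cite{gsh2}.

A nonrotating body has two gravitomagnetic Love numbers at each multipole order. The static number $k^\st_\ell$ applies when the fluid is held at rest \cite{damour-nagar,binnington-poisson}. The irrotational number $k^\ir_\ell$ applies when it is allowed to flow with vanishing circulation \cite{landry-poisson}. Poisson \cite{poisson-tensor} showed that rotation changes the response at order $\Omega^0$, where $\Omega$ is the angular velocity. The Love number then depends on the azimuthal integer $m$ and on $\omega/\Omega$, with $\omega$ the tidal frequency, and the numbers for different $m$ form a Love tensor. He computed this tensor for $\ell=2$ at leading post-Newtonian order, and left the relativistic problem open.

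The closest approach to that problem is due to Gupta, Steinhoff, and Hinderer \cite{gsh1,gsh2}. They constructed a relativistic effective action for the quadrupolar response, and recognized that both $k^\st_2$ and $k_2^\ir$ must appear in it. Their action keeps the axial part of the fluid motion, and has one resonance for each $m$, with a frequency imported from a separate mode calculation. It is not derived from the field equations inside a relativistic star, and its error is not known. Relativistic inertial modes have been computed as free oscillations \cite{laf,lfa,idrisy,gao-shibata}, and there has been much recent progress on relativistic mode sums and tidal couplings \cite{hegade,miao,gao-steinhoff}. To my knowledge, however, none of these works gives the gravitomagnetic response of a rotating relativistic star.

In this paper I calculate that response, with no post-Newtonian expansion and no Cowling approximation. For every $\ell\geq2$ the Love numbers are
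\begin{equation}
k^m_\ell(\omega)=k^\st_\ell+\bigl(k^\ir_\ell-k^\st_\ell\bigr)
\int\frac{\omega-m\Omega}{\omega-m\Omega-\lambda\Omega}\,d\Gamma_{\ell m}(\lambda),
\label{main}
\end{equation}
where $\Gamma_{\ell m}$ is a probability measure on the real line, independent of $\omega$ and $\Omega$. It describes how the tidal coupling is shared among the corotating frequencies $\lambda\Omega$. I establish the following properties.
\begin{enumerate}
\item The measure has bounded support. For $|m|\geq2$ the support lies strictly within $(-2,2)$, for every equation of state and compactness.
\item Its mean and variance obey the exact sum rules of Eqs.~(\ref{centroid}) and (\ref{width}), which require no knowledge of the modes.
\item Its variance is positive. The model of Refs.~\cite{gsh1,gsh2} corresponds to a measure concentrated at one point, and is therefore never exact.
\item The integral in Eq.~(\ref{main}) is a convergent continued fraction, whose coefficients follow from frequency-independent radial equations, and whose truncation error is bounded by Eqs.~(\ref{error}) and (\ref{error_time}).
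\item For uniform density and $\ell=2$, the response is given by Eqs.~(\ref{two_pole})--(\ref{static_uniform}), through first order in $M/R$ beyond the result of Ref.~\cite{poisson-tensor}.
\end{enumerate}

Several ingredients are borrowed. The ordering of the perturbation in powers of $\Omega$ is that of Lockitch, Andersson, and Friedman \cite{laf}. The symmetry of the Coriolis operator and the bound $2\Omega$ are classical in Newtonian fluid mechanics \cite{greenspan}. Ogilvie \cite{ogilvie} showed, for Newtonian tides, that a frequency average of the inertial-wave response can be found without finding the modes. The continued fraction is an instance of the Lanczos recursion \cite{golub-meurant}. The main new difficulty in general relativity is that the gravitomagnetic self-energy of a flow is negative. It must be controlled before any of these ideas can be used, and this is done in Appendix~\ref{app:ineq}.

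The scope of the calculation is as follows. As in Ref.~\cite{poisson-tensor}, the fluid is perfect and barotropic, and only the leading order in $\Omega$ is kept. I solve the leading-order equations exactly, but I do not estimate the corrections at finite $\Omega$, and I do not compute the rotational-tidal Love numbers. I neither assume nor prove that the spectrum consists of discrete modes. For $|m|\leq1$ my bound on the support is weaker than $2$.

I describe the unperturbed body in Sec.~\ref{sec:background}, derive the perturbation equations in Sec.~\ref{sec:perturbation}, and recall the nonrotating response in Sec.~\ref{sec:nonrotating}. In Sec.~\ref{sec:operator}, I turn the equations into a self-adjoint problem, and in Sec.~\ref{sec:tensor}, I solve it for the Love tensor. The sum rules are derived in Sec.~\ref{sec:sumrules}, the continued fraction in Sec.~\ref{sec:fraction}, and the uniform-density results in Sec.~\ref{sec:uniform}. Appendix~\ref{app:ineq} contains the proofs of the energy inequalities, and Appendix~\ref{app:matrix} the angular integrals. I set $G=c=1$ and $L:=\ell(\ell+1)$. Indices $jk\ldots$ are spatial, indices $AB\ldots$ are angular, and an overbar denotes complex conjugation.

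\section{Unperturbed body}
\label{sec:background}

The body has mass $M$ and radius $R$, and rotates rigidly. To first order in $\Omega$ its metric is \cite{hartle}
\begin{equation}
ds^2=-N^2dt^2+dy^2+r^2d\theta^2+r^2\sin^2\theta\,\bigl[d\phi-\Omega(1-\varpi)\,dt\bigr]^2,
\end{equation}
where $dy=f^{-1/2}dr$ is the element of proper radial distance, $f:=1-2{\cal M}(r)/r>0$, and ${\cal M}$ is the mass function. An overdot will denote $d/dy$. The lapse $N$ is positive, and $N^2=f$ outside the body. The spatial metric is used to move spatial indices; its derivative operator is $D_j$ and its volume element is $dV$.

The energy density $\mu$ and pressure $p$ satisfy the Tolman--Oppenheimer--Volkoff equations. We assume that they are continuous and positive for $r<R$, bounded, and smooth at the center. The density may jump to zero at the surface. With $\rho$ the rest-mass density and $h=(\mu+p)/\rho$ the specific enthalpy, hydrostatic equilibrium states that $h_0:=hN$ is constant. We shall use the combination
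\begin{equation}
n:=(\mu+p)N=h_0\rho .
\end{equation}

The dragging of inertial frames is described by the regular solution to
\begin{equation}
\frac{d}{dy}\biggl(\frac{r^4\dot\varpi}{N}\biggr)=\frac{16\pi n r^4}{N^2}\,\varpi,\qquad \varpi(\infty)=1 .
\label{hartle}
\end{equation}
This solution is increasing, so that $0<\varpi<1$. The spatial part of the momentum one-form $\pi_\alpha:=hu_\alpha$ is $h_0\Omega\,\Phi\sin^2\theta\,d\phi$, with $\Phi:=r^2\varpi/N^2$. Its exterior derivative is $h_0\Omega W$, where
\begin{equation}
W_{y\phi}=\dot\Phi\sin^2\theta,\qquad W_{\theta\phi}=2\Phi\sin\theta\cos\theta .
\label{W}
\end{equation}

\section{Perturbation equations}
\label{sec:perturbation}

We write the perturbations of the metric and of the coordinate velocity as
\begin{equation}
\delta g_{tj}=N^2a_j,\qquad \delta(u^j/u^t)=v^j ,
\end{equation}
and we let $\Omega\to0$ with $\omega/\Omega$ fixed. In the ordering of Ref.~\cite{laf}, which is also that of Ref.~\cite{poisson-tensor}, $a_j$ and $v^j$ are of order unity, while $\delta g_{tt}$, $\delta g_{jk}$, and $\delta\rho$ are $O(\Omega)$. The fields are considered in the near zone, $\omega r\ll1$, which extends to infinity in this limit.

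At order $\Omega^0$ the perturbation is a stationary current on a static star. For a metric with time part $-N^2(dt-a_jdx^j)^2$, the mixed Ricci components satisfy $-2NR^j_{\ t}=D_k(N^3F^{kj})$ to first order, with $F_{jk}:=\partial_ja_k-\partial_ka_j$ \cite{landau}. Because $T^j_{\ t}=-(\mu+p)v^j$, the Einstein and continuity equations are
\begin{equation}
D_k\bigl(N^3F^{kj}\bigr)=16\pi nv^j,\qquad D_j(nv^j)=0,
\label{einstein}
\end{equation}
with no flux through the surface. These are a covariant form of Eqs.~(3.20)--(3.24) of Ref.~\cite{laf}.

Equations~(\ref{einstein}) leave the current undetermined, and the missing condition comes from Euler's equation at order $\Omega$. For a barotrope this equation is $u^\beta(\partial_\beta\pi_\alpha-\partial_\alpha\pi_\beta)=0$. We divide its spatial components by $u^t$ and linearize, obtaining
\begin{equation}
(\partial_t+\Omega\partial_\phi)\,\delta\pi_j+v^k(\partial_k\pi_j-\partial_j\pi_k)=\partial_j(\delta\pi_t+\Omega\,\delta\pi_\phi).
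\end{equation}
The operator acting on $\delta\pi_j$ is $O(\Omega)$, so we need only the leading term $\delta\pi_j=h_0(N^{-2}v_j+a_j)$. Therefore
\begin{equation}
(\partial_t+\Omega\partial_\phi)\bigl(N^{-2}v_j+a_j\bigr)+\Omega\,v^kW_{kj}=\partial_j\Pi
\label{euler}
\end{equation}
for some scalar $\Pi$. The $O(\Omega)$ variables enter only through $\Pi$, and a change of gauge $a_j\to a_j+\partial_j\chi$ can be absorbed in it. Equations~(\ref{einstein}) and (\ref{euler}) form a closed system.

We fix $m$ and expand in the harmonics $Y=Y_\ell^m$, $Y_A=\partial_AY$, and $X_A=\varepsilon_A^{\ B}Y_B$, where $\varepsilon_{AB}$ is the area form of the unit sphere. The general solution to the continuity equation is
\begin{equation}
v_y=\sum_\ell\frac{L\,T_\ell}{nr^2}\,Y,\qquad
v_A=\sum_\ell\biggl(\frac{\dot T_\ell}{n}\,Y_A+U_\ell X_A\biggr),\qquad T_\ell(0)=T_\ell(R)=0,
\label{v_decomp}
\end{equation}
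with $\ell\geq\max(1,|m|)$. We call the terms in $U_\ell$ axial, and those in $T_\ell$ polar. In the gauge in which $a_A$ has no polar part, the field equation gives
\begin{equation}
a_y=-\frac{16\pi}{N^3}\sum_\ell T_\ell Y,\qquad a_A=\sum_\ell a_\ell X_A,\qquad \Lop_\ell a_\ell=-16\pi nU_\ell,
\label{a_decomp}
\end{equation}
where
\begin{equation}
\Lop_\ell:=-\frac{d}{dy}N^3\frac{d}{dy}+\frac{LN^3}{r^2}.
\end{equation}
Polar currents produce no external field. We denote by $a_j[v]$ the regular solution that decays at infinity.

\section{Gravitomagnetic response of a nonrotating body}
\label{sec:nonrotating}

Outside the body, and for $\ell\geq2$, we have
\begin{equation}
a_\ell=\A_\ell\,a^+_\ell-\frac{4(\ell+1)}{\ell}MR^{2\ell}\,\Sm_\ell\,a^-_\ell,
\label{exterior}
\end{equation}
where \cite{binnington-poisson,landry-poisson}
\begin{equation}
a^+_\ell=\frac{r^{\ell+1}}{f}\,{}_2F_1(1-\ell,-\ell-2;-2\ell;2M/r),\qquad
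a^-_\ell=\frac{r^{-\ell}}{f}\,{}_2F_1(\ell-1,\ell+2;2\ell+2;2M/r).
\end{equation}
The coefficient $\A_\ell$ measures the tidal field, $\Sm_\ell$ measures the response, and a Love number is a ratio $\Sm_\ell/\A_\ell$. This is the normalization of the rescaled Love numbers of Ref.~\cite{landry-poisson}. For $\ell=2$ it is that of Ref.~\cite{poisson-tensor}, whose tidal and current quadrupole moments have $m$-components ${\cal B}^m=-3\A_2$ and $S^m=3MR^4\Sm_2$.

The static and irrotational potentials are the regular solutions to
\begin{equation}
\Lop_\ell a^\st_\ell=0,\qquad (\Lop_\ell-16\pi nN^2)\,a^\ir_\ell=0,
\label{st_ir}
\end{equation}
normalized so that $\A_\ell=1$. The normalization is possible because both operators are positive, by Eq.~(\ref{hardy1}) below. The corresponding values of $\Sm_\ell$ are $k^\st_\ell$ and $k^\ir_\ell$. The irrotational flow $v^\ir_\ell$ is axial, with $U_\ell=-N^2a^\ir_\ell$.

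For an arbitrary flow, the potential is the sum of $a_j[v]$ and the axial fields $\A_\ell a^\st_\ell X_A$. We apply Green's identity to $a_\ell$ and $a^\st_\ell$, and use the Wronskian $N^3(\dot a^+_\ell a^-_\ell-a^+_\ell\dot a^-_\ell)=2\ell+1$. This gives
\begin{equation}
\Sm_\ell=k^\st_\ell\A_\ell+c_\ell L\int n\,a^\st_\ell U_\ell\,dy,\qquad
c_\ell:=\frac{4\pi}{(\ell+1)^2(2\ell+1)MR^{2\ell}}.
\label{green}
\end{equation}
In particular,
\begin{equation}
k^\st_\ell-k^\ir_\ell=c_\ell LE_\ell,\qquad E_\ell:=\int nN^2a^\st_\ell a^\ir_\ell\,dy .
\label{difference}
\end{equation}

\section{Energy and Coriolis operator}
\label{sec:operator}

For a positive radial weight $q$ we define
\begin{equation}
\|v\|^2_q:=\int q\,nN^{-2}\,\bar v^jv_j\,dV .
\end{equation}
Let ${\cal H}_m$ be the space of flows of the form (\ref{v_decomp}) with $\|v\|_1<\infty$. On this space we introduce the two forms
\begin{equation}
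\langle w,v\rangle:=\int n\,\bar w^j\bigl(N^{-2}v_j+a_j[v]\bigr)\,dV,\qquad
K(w,v):=i\int n\,\bar w^jW_{jk}v^k\,dV .
\label{forms}
\end{equation}
The second is Hermitian because $W_{jk}$ is real and antisymmetric. The first is also Hermitian, and diagonal in the harmonics. Indeed, Eq.~(\ref{a_decomp}) gives
\begin{equation}
\langle v,v\rangle=\sum_\ell L\int\biggl[\frac{n|U_\ell|^2}{N^2}
-\frac{N^3}{16\pi}\biggl(|\dot a_\ell|^2+\frac{L|a_\ell|^2}{r^2}\biggr)
+\frac{|\dot T_\ell|^2+L|T_\ell|^2/r^2}{nN^2}-\frac{16\pi|T_\ell|^2}{N^3}\biggr]dy,
\label{energy}
\end{equation}
where $a_\ell$ is the decaying solution, and its contribution is integrated over all space. The operator associated with the polar terms is
\begin{equation}
\Pop_\ell:=-\frac{d}{dy}\frac{1}{nN^2}\frac{d}{dy}+\frac{L}{nN^2r^2}-\frac{16\pi}{N^3}.
\end{equation}

The negative terms in Eq.~(\ref{energy}) are the gravitomagnetic self-energy, and in a compact star they are comparable to the kinetic terms. In Appendix~\ref{app:ineq} we prove that they never dominate:
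\begin{subequations}
\label{lower}
\begin{align}
\langle v,v\rangle&\geq\|v\|^2_\varpi &&\text{if $v$ has no polar $\ell=1$ part},\label{lower_a}\\
\langle v,v\rangle&\geq\|v\|^2_\Upsilon &&\text{if $v$ is a polar $\ell=1$ flow},\label{lower_b}
\end{align}
\end{subequations}
where $\Upsilon:=[N(r)/N(R)]^6$. We also prove that
\begin{equation}
|K(v,v)|<2\|v\|^2_\varpi\qquad(v\neq0).
\label{upper}
\end{equation}
The same weight $\varpi$ appears in Eqs.~(\ref{lower_a}) and (\ref{upper}). Frame dragging thus weakens the Coriolis force by at least as much as the self-energy can reduce the inertia.

Since $\langle v,v\rangle\leq\|v\|_1^2$, Eqs.~(\ref{lower}) make ${\cal H}_m$ a Hilbert space with inner product $\langle\ ,\ \rangle$. The relation $\langle w,\K v\rangle=K(w,v)$ then defines a bounded self-adjoint operator $\K$, which we call the Coriolis operator. Its norm is at most
\begin{equation}
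\Lambda:=\begin{cases}2,&|m|\geq2,\\ 2\max\bigl\{1,\ \max_{r\leq R}\varpi/\Upsilon\bigr\},&|m|\leq1,\end{cases}
\label{Lambda}
\end{equation}
because there is no dipole when $|m|\geq2$. In that case the bound is strict, $\|\K\|<2$, as shown in Appendix~\ref{app:strict}.

We may now eliminate $\Pi$. We multiply Eq.~(\ref{euler}) by $n\bar w^j$, with $w\in{\cal H}_m$, and integrate. The right-hand side vanishes by continuity. The tidal term is simplified with the identity
\begin{equation}
\langle v^\ir_\ell,w\rangle=-L\int n\,a^\st_\ell\,U_\ell[w]\,dy,
\label{overlap}
\end{equation}
which holds because $N^{-2}v_j+a_j[v]$ is equal to $-a^\st_\ell X_A$ when $v=v^\ir_\ell$. We arrive at
\begin{equation}
(\partial_t+im\Omega)\Bigl(v-\sum_\ell\A_\ell v^\ir_\ell\Bigr)+i\Omega\K v=0 .
\label{evolution}
\end{equation}
Free inertial modes are the eigenvectors of $\K$, and an eigenvalue $\lambda$ corresponds to $\omega=(m+\lambda)\Omega$. Equation~(\ref{overlap}) also shows that $LE_\ell=\langle v^\ir_\ell,v^\ir_\ell\rangle$. It follows that $k^\ir_\ell<k^\st_\ell$ for every body.

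\section{Gravitomagnetic Love tensor of a slowly rotating body}
\label{sec:tensor}

We give the tidal field the time dependence $e^{-i\omega t}$, and introduce the dimensionless corotating frequency
\begin{equation}
x:=\omega/\Omega-m .
\end{equation}
When $x$ is not in the spectrum of $\K$, Eq.~(\ref{evolution}) has the unique solution $v=x(x-\K)^{-1}\sum_\ell\A_\ell v^\ir_\ell$. Equations~(\ref{green}) and (\ref{overlap}) then give $\Sm_\ell=\sum_{\ell'}k^m_{\ell\ell'}\A_{\ell'}$, with
\begin{equation}
k^m_{\ell\ell'}(\omega)=k^\st_\ell\,\delta_{\ell\ell'}-c_\ell\,x\,\bigl\langle v^\ir_\ell,(x-\K)^{-1}v^\ir_{\ell'}\bigr\rangle .
\label{matrix}
\end{equation}
The selection rules of Appendix~\ref{app:matrix} make this vanish unless $\ell-\ell'$ is even.

We now specialize to the diagonal elements $k^m_\ell:=k^m_{\ell\ell}$. Let $e_0:=v^\ir_\ell/\sqrt{LE_\ell}$, and let $\Gamma_{\ell m}$ be the spectral measure of $\K$ in this unit vector. With Eq.~(\ref{difference}) we obtain
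\begin{equation}
k^m_\ell(\omega)=k^\st_\ell+\bigl(k^\ir_\ell-k^\st_\ell\bigr)\,x\,G(x),\qquad
G(x):=\bigl\langle e_0,(x-\K)^{-1}e_0\bigr\rangle=\int\frac{d\Gamma_{\ell m}(\lambda)}{x-\lambda}.
\label{love}
\end{equation}
This is Eq.~(\ref{main}). The measure has unit weight and is supported in $[-\Lambda,\Lambda]$. Within this interval, the causal response is the limit from ${\rm Im}\,\omega>0$. The limit exists at almost every frequency, as it does for the Stieltjes transform of any finite measure. A nondegenerate mode $w$ contributes the weight
\begin{equation}
\frac{L}{E_\ell\,\langle w,w\rangle}\,\biggl|\int n\,a^\st_\ell\,U_\ell[w]\,dy\biggr|^2,
\end{equation}
which identifies the relativistic overlap integral and the relativistic norm.

For the quadrupole we use the symmetric-tracefree tensors defined by $Y_2^m=(\bar{\cal Y}^m)_{jk}r^jr^k$, with $r^j$ the unit radial vector. The relation between the current and tidal quadrupole moments is then
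\begin{equation}
S_{jk}=-MR^4\,k_{jk}^{\ \ pq}\,{\cal B}_{pq},\qquad
k_{jk}^{\ \ pq}(\omega)=\frac{8\pi}{15}\sum_{m=-2}^2k_2^m(\omega)\,(\bar{\cal Y}^m)_{jk}({\cal Y}^m)^{pq}.
\end{equation}
In the weak-field limit, the two terms of Eq.~(\ref{love}) become the field and matter contributions of Ref.~\cite{poisson-tensor}. The nonrotating limit is $|x|\to\infty$, in which $xG\to1$ and $k_\ell^m\to k^\ir_\ell$ for every $m$.

Equation~(\ref{evolution}) can also be integrated in time. For a field of degree $\ell$ that is switched on at a finite time, acting on an initially unperturbed body, the result is
\begin{equation}
\Sm_\ell(t)=k^\st_\ell\A_\ell(t)+\bigl(k^\ir_\ell-k^\st_\ell\bigr)\int_0^\infty e^{-im\Omega\tau}\,g(\Omega\tau)\,
\bigl[(\partial_t+im\Omega)\A_\ell\bigr](t-\tau)\,d\tau,
\label{time}
\end{equation}
with $g(u):=\int e^{-i\lambda u}\,d\Gamma_{\ell m}(\lambda)$. The kernel satisfies $|g|\leq1$, and Eq.~(\ref{time}) remains valid during a passage through resonance.

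\section{Sum rules}
\label{sec:sumrules}

The mean of $\Gamma_{\ell m}$ is $\lambda_0=K(e_0,e_0)$, and its variance is $\Delta_1^2=\|(\K-\lambda_0)e_0\|^2$, where the norm is that of ${\cal H}_m$. We evaluate both with the matrix elements of Appendix~\ref{app:matrix}.

\subsection{Centroid}

Equation~(\ref{Kaa}) gives at once
\begin{equation}
\lambda_0=-\frac{2m}{\ell(\ell+1)}\,\kappa_\ell,\qquad
\kappa_\ell:=\frac{\int nN^2\varpi\,(a^\ir_\ell)^2\,dy}{\int nN^2a^\st_\ell a^\ir_\ell\,dy}.
\label{centroid}
\end{equation}
The centroid is exactly linear in $m$, and it depends only on functions that are already needed for the moment of inertia and the two nonrotating Love numbers. We have $\kappa_\ell=\|e_0\|^2_\varpi$, and Eq.~(\ref{lower_a}) is strict for axial flows with $\ell\geq2$. Therefore
\begin{equation}
0<\kappa_\ell<1 .
\end{equation}
In the Newtonian limit $\kappa_\ell\to1$. For $\ell=m=2$, the centroid in the inertial frame lies between $4\Omega/3$ and $2\Omega$ for every relativistic body.

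\subsection{Width}

The vector $(\K-\lambda_0)v^\ir_\ell$ has three mutually orthogonal parts: an axial flow of degree $\ell$, and polar flows of degrees $\ell\pm1$. To describe them we define $\xi:=N^2a^\ir_\ell/r^2$ and
\begin{equation}
H:=\varpi a^\ir_\ell-\kappa_\ell a^\st_\ell,\qquad
S_+:=2\Phi\dot\xi-(\ell-1)\dot\Phi\,\xi,\qquad
S_-:=2\Phi\dot\xi+(\ell+2)\dot\Phi\,\xi .
\end{equation}
We then solve the three independent equations
\begin{equation}
(\Lop_\ell-16\pi nN^2)\,b=16\pi nN^2H,\qquad \Pop_{\ell\pm1}Z_\pm=S_\pm .
\label{aux}
\end{equation}
The solutions are regular at the center, $b$ decays at infinity, and $Z_\pm(R)=0$. They exist and are unique because the operators are positive. None of these functions depends on $m$.

By Eq.~(\ref{Kaa}), the axial part satisfies $N^{-2}U+a[U]=(2m/L)H$, so that $U=(2m/L)N^2(H+b)$. For the polar parts we set $U=-r^2\xi$ in Eqs.~(\ref{Kpa}) and integrate by parts. This gives
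\begin{equation}
T_{\ell+1}=-\frac{i\ell\,Q_{\ell+1}}{\ell+1}\,Z_+,\qquad T_{\ell-1}=-\frac{i(\ell+1)\,Q_\ell}{\ell}\,Z_-,
\end{equation}
where $Q_\ell^2:=(\ell^2-m^2)/(4\ell^2-1)$. We add the three squared norms and divide by $LE_\ell$, to find
\begin{equation}
\Delta_1^2=m^2\,V_0+(\ell^2-m^2)\,V_-+\bigl[(\ell+1)^2-m^2\bigr]V_+ ,
\label{width}
\end{equation}
with the nonnegative, $m$-independent coefficients
\begin{subequations}
\label{V}
\begin{align}
V_0&=\frac{4}{L^2E_\ell}\int nN^2H(H+b)\,dy,\\
V_-&=\frac{\ell^2-1}{\ell^2(4\ell^2-1)E_\ell}\int S_-Z_-\,dy,\\
V_+&=\frac{\ell(\ell+2)}{(\ell+1)^2(2\ell+1)(2\ell+3)E_\ell}\int S_+Z_+\,dy .
\end{align}
\end{subequations}

The coefficient $V_+$ vanishes only if $S_+$ does so identically. To exclude this we expand Eqs.~(\ref{hartle}) and (\ref{st_ir}) about the center, where the density and pressure are $\mu_c$ and $p_c$. Through order $r^2$,
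\begin{equation}
\frac{r\dot\Phi}{\Phi}=2-\frac{8\pi}{15}(4\mu_c+9p_c)r^2,\qquad
\frac{r\dot\xi}{\xi}=(\ell-1)\biggl[1+\frac{4\pi(4\mu_c+3p_c)}{3(2\ell+3)}r^2\biggr],
\end{equation}
and therefore
\begin{equation}
\lim_{r\to0}\frac{S_+}{r\Phi\xi}=\frac{8\pi}{3}(\ell-1)\biggl(\frac{4\mu_c+3p_c}{2\ell+3}+\frac{4\mu_c+9p_c}{5}\biggr)>0 .
\end{equation}
We conclude that $\Delta_1>0$ for every body, every $\ell\geq2$, and every $m$. This is the counterpart, for the tidal response, of the theorem that a relativistic barotrope has no purely axial mode with $\ell\geq2$ \cite{laf}. Equation~(\ref{width}) makes it quantitative: by Chebyshev's inequality, the weight at a distance greater than $\delta$ from the centroid is at most $\Delta_1^2/\delta^2$.

In the Newtonian limit $H=S_+=0$, and only $V_-$ survives. The width is then zero for $|m|=\ell$, and of order unity otherwise. This limit can be tested against the published mode sums for the $p\propto\rho^2$ polytrope, the model $b=1$ in Table~I of Ref.~\cite{poisson-tensor}. For $m=1$ the tabulated overlaps correspond to weights $0.594$ and $0.404$, at $\lambda=0.401$ and $-1.413$. For $m=0$ they correspond to a total weight of $0.998$ at $\lambda=\pm1.028$. The tabulated $m=1$ modes thus carry a weight of $0.998$ and a first moment of $-0.332$, compared with the exact totals $1$ and $-1/3$. Their second moment about $\lambda_0$ is $0.750$ times that of the $m=0$ modes, and Eq.~(\ref{width}) predicts $3/4$.

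\subsection{Stationary tidal field}

For $|m|\geq2$ a stationary field has $x=-m$, which lies outside the spectrum because $\|\K\|<2$. The Love number is therefore finite and analytic at $\omega=0$. The function $m/(m+\lambda)$ is strictly convex on the spectrum, and Jensen's inequality gives
\begin{equation}
k^m_\ell(0)<k^\st_\ell-\frac{k^\st_\ell-k^\ir_\ell}{1-2\kappa_\ell/L}<k^\ir_\ell\qquad(|m|\geq2).
\end{equation}
The stationary response in these sectors always lies outside the interval spanned by the two nonrotating Love numbers.

For $m=0$ and even $\ell$, we show in Appendix~\ref{app:matrix} that the measure has no weight at $\lambda=0$. By dominated convergence, $k^0_\ell\to k^\st_\ell$ when $\omega\to0$ along the imaginary axis. For $m=\pm1$ the point $\omega=0$ lies within the resonant band, and we make no general claim about the limit.

\section{Continued fraction}
\label{sec:fraction}

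The construction of the preceding section can be iterated. Starting from $e_0$, and with $\Delta_0:=0$, we generate orthonormal flows by
\begin{equation}
\Delta_{j+1}e_{j+1}=(\K-\lambda_j)e_j-\Delta_je_{j-1},\qquad \lambda_j:=K(e_j,e_j).
\end{equation}
The flow $e_j$ contains no harmonic of degree higher than $\ell+j$. Each step requires finitely many decoupled equations of the type (\ref{aux}), with sources supplied by Appendix~\ref{app:matrix}. The frequency does not appear in them, and there is no eigenvalue search. In this basis $\K$ is tridiagonal, so that
\begin{equation}
G(x)=\cfrac{1}{x-\lambda_0-\cfrac{\Delta_1^2}{x-\lambda_1-\cfrac{\Delta_2^2}{x-\lambda_2-\cdots}}}\ .
\end{equation}
If some $\Delta_j$ vanishes, the fraction terminates and is exact.

Let $G_J$ be the fraction truncated after $J$ levels, and $p_J$ its monic denominator. We use the standard fact \cite{golub-meurant,szego} that the poles and residues of $G_J$ are the nodes and weights of the $J$-point Gauss rule for $\Gamma_{\ell m}$. This rule is exact for polynomials of degree less than $2J$. For a smooth real function $\varphi$ its error is at most $I_J\sup|\varphi^{(2J)}|/(2J)!$, where
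\begin{equation}
I_J:=\int p_J^2\,d\Gamma_{\ell m}=\Delta_1^2\cdots\Delta_J^2\leq4(\Lambda/2)^{2J}.
\end{equation}
The inequality holds because $p_J$ minimizes the integral among monic polynomials, and may be compared with a Chebyshev polynomial.

Applying the rule to the polynomial $[p_J(x)^2-p_J(\lambda)^2]/(x-\lambda)$, we find
\begin{equation}
G(x)-G_J(x)=\frac{1}{p_J(x)^2}\int\frac{p_J(\lambda)^2}{x-\lambda}\,d\Gamma_{\ell m},\qquad
|G-G_J|\leq\frac{I_J}{|p_J(x)|^2\,d(x)},
\label{error}
\end{equation}
where $d(x)$ is the distance from $x$ to $[-\Lambda,\Lambda]$. By Markov's theorem \cite{szego}, $G_J\to G$ uniformly on compact sets that avoid this interval.

For frequencies within the band, the appropriate statement concerns the kernel of Eq.~(\ref{time}). Let $g_J$ be its Gauss approximation. Taking $\varphi$ to be the real part of $e^{-i\lambda u}$ times an arbitrary phase, we obtain
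\begin{equation}
|g(u)-g_J(u)|\leq\frac{I_J\,u^{2J}}{(2J)!}\leq\frac{4(\Lambda u/2)^{2J}}{(2J)!}.
\label{error_time}
\end{equation}
The approximations therefore converge on every finite time interval, with or without resonance.

The first level is
\begin{equation}
k^m_\ell\simeq k^\st_\ell+\bigl(k^\ir_\ell-k^\st_\ell\bigr)\,\frac{\omega-m\Omega}{\omega-m\Omega\,(1-2\kappa_\ell/L)}.
\end{equation}
For $\ell=2$ this is the response of Refs.~\cite{gsh1,gsh2}, with their frequency parameter set equal to $-\kappa_2/3$. We have thus derived their model, and given an integral formula for its one remaining parameter. We have also bounded the error of its kernel, by $\frac12(\Delta_1\Omega\tau)^2$. For $m=\pm2$ the width is a relativistic effect, and the model is accurate over many rotation periods in a weakly relativistic star. For $m=0$ and $m=\pm1$ the width is of order unity, and at least two levels are needed.

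\section{Body of uniform density}
\label{sec:uniform}

We now take $\mu$ to be constant and $\ell=2$. We set $R=1$ and expand in $\C:=M/R$, neglecting relative corrections of order $\C^2$. The function $n=(3\C/4\pi)(1-\C)$ is constant, $f=1-2\C r^2$, and Eqs.~(\ref{hartle}) and (\ref{st_ir}) yield
\begin{subequations}
\begin{gather}
N=1-\tfrac12\C(3-r^2),\qquad \varpi=1-\C\bigl(2-\tfrac65r^2\bigr),\qquad \Phi=r^2\bigl[1+\C\bigl(1+\tfrac15r^2\bigr)\bigr],\\
a^\st_2=r^3\bigl[1-\C\bigl(\tfrac9{10}-\tfrac9{14}r^2\bigr)\bigr],\qquad
a^\ir_2=r^3\bigl[1+\C\bigl(\tfrac3{10}-\tfrac3{14}r^2\bigr)\bigr].
\end{gather}
\end{subequations}
From these we get $E_2=\frac n7(1-\frac{77}{45}\C)$, $\kappa_2=1-\frac8{15}\C$, and
\begin{equation}
H=\tfrac{12}{35}\C\,r^3\bigl(r^2-\tfrac79\bigr),\qquad S_+=\tfrac{96}{35}\C\,r^4,\qquad
S_-\,dy=\bigl[10r^2+\C\bigl(\tfrac{73}5r^4-17r^2\bigr)\bigr]dr .
\end{equation}
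For $m=2$ the centroid is $-\frac23(1-\frac8{15}\C)$. This agrees with the post-Newtonian $r$-mode frequency that Ref.~\cite{laf} obtained by solving the coupled mode equations.

For $|m|\leq1$, let $w_0$ be the polar dipole flow with $T_1=T_*:=r^2-r^4$. In the Newtonian limit the span of $e_0$ and $w_0$ is invariant under $\K$. Indeed, in this limit $H=S_+=0$ and $Z_-=nT_*$, which shows that $\K e_0$ belongs to the span. Equation~(\ref{Kpp}) gives $K(w,w_0)=-m\langle w,w_0\rangle$ for any polar $w$. And Eq.~(\ref{Kpa_b}) shows that the axial part of $\K w_0$ is proportional to $2\,dT_*/dr-4T_*/r=-4r^3$, hence to $e_0$. For $m=\pm2$ the span of $e_0$ alone is invariant.

Let ${\sf P}$ be the orthogonal projector on this span at finite $\C$, and let ${\sf J}:={\sf P}\K{\sf P}$ and ${\sf B}:=(1-{\sf P})\K{\sf P}$. After $T_\ell$ is rescaled by $n$, and a common factor of $n$ is removed, the forms (\ref{forms}) differ from their Newtonian limits by bounded forms of order $\C$. Therefore $\|{\sf B}\|=O(\C)$. The resolvent identity
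\begin{equation}
{\sf P}(x-\K)^{-1}{\sf P}-(x-{\sf J})^{-1}=(x-{\sf J})^{-1}{\sf B}^\dagger(x-\K)^{-1}{\sf B}\,(x-{\sf J})^{-1},
\end{equation}
valid on the range of ${\sf P}$, shows that replacing $\K$ by ${\sf J}$ changes $G$ by at most $\|{\sf B}\|^2/d(x)^3$. Two applications of Duhamel's formula show similarly that $g(u)$ changes by at most $\frac12\|{\sf B}\|^2u^2$. Both errors are $O(\C^2)$.

The entries of ${\sf J}$ follow from the elementary integrals
\begin{equation}
\int S_-T_*\,dy=\frac47\Bigl(1-\frac89\C\Bigr),\qquad
\langle w_0,w_0\rangle=\frac{8}{7n}\Bigl(1+\frac{13}9\C\Bigr),\qquad
K(w_0,w_0)=-\frac{8m}{7n}\Bigl(1+\frac{29}{45}\C\Bigr).
\end{equation}
The squared off-diagonal entry is $(4-m^2)\bigl(\int S_-T_*\,dy\bigr)^2/(10E_2\langle w_0,w_0\rangle)$. For all five values of $m$, and for $x$ outside $[-\Lambda,\Lambda]$, we obtain
\begin{equation}
k_2^m=k_2^\st+\bigl(k_2^\ir-k_2^\st\bigr)\biggl[\frac{x\,(x-\hat\lambda_1)}{(x-\hat\lambda_0)(x-\hat\lambda_1)-\hat\Delta^2}+O(\C^2)\biggr],
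\label{two_pole}
\end{equation}
where
\begin{equation}
\hat\lambda_0=-\frac m3\Bigl(1-\frac8{15}\C\Bigr),\qquad
\hat\lambda_1=-m\Bigl(1-\frac45\C\Bigr),\qquad
\hat\Delta^2=\frac{4-m^2}{5}\Bigl(1-\frac{68}{45}\C\Bigr).
\end{equation}
Within the band, Eq.~(\ref{two_pole}) holds in the sense of Eq.~(\ref{time}), with an error $O(\C^2u^2)$ in the kernel.

It remains to expand the nonrotating Love numbers. With $\beta:=d\ln a_2/d\ln r$, Eqs.~(\ref{st_ir}) become
\begin{equation}
f\Bigl(r\frac{d\beta}{dr}+\beta^2-\beta\Bigr)+\Bigl[\C r^2+\tfrac92\C^2r^2(1-r^2)\Bigr]\beta
=6-\iota\Bigl[12\C r^2+6\C^2r^2(1-r^2)\Bigr]+O(\C^3),
\end{equation}
with $\iota=0$ in the static case and $\iota=1$ in the irrotational case. The respective surface values are $\beta=3+\frac97\C+\frac{61}{49}\C^2$ and $\beta=3-\frac37\C-\frac{185}{147}\C^2$. Matching to $a_2^+=r^3$ and $a_2^-=r^{-2}(1+\frac{10}{3}M/r+\cdots)$, we find
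\begin{equation}
k_2^\st=\frac3{70}\Bigl(1-\frac{148}{45}\C\Bigr),\qquad
k_2^\ir=-\frac1{70}\Bigl(1-\frac{44}{45}\C\Bigr).
\label{static_uniform}
\end{equation}
Their difference is $\frac2{35}(1-\frac{122}{45}\C)$, which is also what Eq.~(\ref{difference}) gives independently.

The poles of Eq.~(\ref{two_pole}) are at
\begin{subequations}
\begin{align}
m=2:&\qquad \omega/\Omega=\tfrac43+\tfrac{16}{45}\C,\\
m=1:&\qquad \omega/\Omega=\tfrac13+\tfrac{22}{45}\C\pm\tfrac{4\sqrt{10}}{15}\bigl(1-\tfrac{47}{60}\C\bigr),\\
m=0:&\qquad \omega/\Omega=\pm\tfrac{2}{\sqrt5}\bigl(1-\tfrac{34}{45}\C\bigr).
\end{align}
\end{subequations}
At $\C=0$ these are the values $1.3333$, $1.1766$, $-0.50994$, and $\pm0.89443$ of Ref.~\cite{poisson-tensor}.

Finally, we calculate the width for $m=\pm2$. At leading order $b$ can be neglected, and $Z_+=\frac{16}{105}n\,\C\,(r^4-r^6)$. Equations~(\ref{V}) give $4V_0=1792\,\C^2/1091475$ and $5V_+=8192\,\C^2/1091475$, so that
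\begin{equation}
\Delta_1^2=\frac{3328}{363825}\,\C^2+O(\C^3),\qquad \Delta_1\simeq0.096\,\frac MR .
\end{equation}
General relativity therefore spreads the coupling of the Newtonian $r$-mode over a range of frequencies, with a root-mean-square width of about $0.096\,(M/R)\,\Omega$.

\appendix

\section{Energy inequalities}
\label{app:ineq}

\subsection{Background identities}

We use the coordinate $z$ defined by $dz=dy/r$, which ranges over the real line, and a prime denotes $d/dz$. We define
\begin{equation}
s:=\frac{r'}{r}=\sqrt f,\qquad \nu:=\frac{N'}{N},\qquad e:=4\pi r^2(\mu+p),\qquad
P:=\frac{N^3}{r},\qquad \eta:=\frac{P'}{P}=3\nu-s .
\end{equation}
The structure equations give $s\nu={\cal M}/r+4\pi r^2p$, so that $0<s<1$ and $1-s^2\leq2s\nu$. They also give
\begin{equation}
s'=s\nu-e,\qquad \nu'=e+s\nu-\nu^2-1+s^2 .
\label{structure}
\end{equation}
All functions are taken to be real, since real and imaginary parts can be treated separately. Because $\eta$ is bounded, compactly supported functions are dense in the Sobolev spaces $H^1(P^{\pm1}dz)$. This justifies the integrations by parts over the real line.

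In these variables $r\Lop_\ell a=-(Pa')'+LPa$. Equations~(\ref{structure}) imply $\Lop_1(r^2/N^2)=16\pi nr^2$, and Eq.~(\ref{hartle}) is then equivalent to $\Lop_1\Phi=0$. The positive function $a_0:=r^2(1-\varpi)/N^2$ therefore satisfies
\begin{equation}
-(Pa_0')'+2Pa_0=Pq\,a_0,\qquad q:=\frac{4e}{1-\varpi}.
\end{equation}
For compactly supported $a$ we have $\int P(a'^2+2a^2-qa^2)\,dz=\int Pa_0^2\,[(a/a_0)']^2dz$. It follows that
\begin{equation}
\int Pq\,a^2\,dz\leq\int P\,(a'^2+2a^2)\,dz
\label{hardy1}
\end{equation}
for all $a\in H^1(P\,dz)$.

We need a second inequality. For $A\in H^1(P\,dz)$, let $B:=A'+\eta A$ and $\gamma:=3(s+\nu)-2$. The term $e$ cancels in $\gamma'$, and Eqs.~(\ref{structure}) give the identity
\begin{align}
3(B^2+2A^2)-(A'^2+2A^2)-\frac{(P\gamma A^2)'}{P}
&=2\bigl[B+(1-2s)A\bigr]^2\nonumber\\
&\quad+\bigl[3(\nu+s-1)^2+2(1-s)(1+9s)\bigr]A^2 .
\end{align}
The right-hand side is nonnegative. Multiplying by $P$, integrating, and using Eq.~(\ref{hardy1}), we obtain
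\begin{equation}
\int Pq\,A^2\,dz\leq3\int P\,(B^2+2A^2)\,dz .
\label{hardy2}
\end{equation}

Let $\Sigma(v):=\|v\|_1^2-\langle v,v\rangle$ be the magnitude of the self-energy. Equation~(\ref{lower_a}) is the statement that $\Sigma(v)\leq\|v\|^2_{1-\varpi}$. Both sides are diagonal in the harmonics, so we may consider one harmonic at a time.

\subsection{Axial flows}

For an axial flow, Eq.~(\ref{hardy1}) and $L\geq2$ give
\begin{equation}
\frac{\Sigma}{L}=-\int nUa\,dy=\frac1{16\pi}\int P\,(a'^2+La^2)\,dz\geq\int\frac{nN^2a^2}{1-\varpi}\,dy .
\end{equation}
The Cauchy--Schwarz inequality, applied to $\int nUa\,dy$, then yields $\Sigma^2\leq\|v\|^2_{1-\varpi}\,\Sigma$. This proves Eq.~(\ref{lower_a}) for axial flows. The inequality is strict when $L>2$ and $v\neq0$.

\subsection{Polar flows with $\ell\geq2$}

For a polar flow,
\begin{equation}
\Sigma=16\pi L\,I,\qquad I:=\int\frac{T^2}{P}\,dz,\qquad
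\|v\|^2_{1-\varpi}=16\pi L\int_{r<R}\frac{T'^2+LT^2}{Pq}\,dz .
\end{equation}
We extend $T$ by zero outside the body. By the Lax--Milgram lemma there is a $\psi\in H^1(P^{-1}dz)$ such that $-P(\psi'/P)'+2\psi=T$. We set $A:=\psi/P$ and $B:=\psi'/P=A'+\eta A$. Both belong to $H^1(P\,dz)$, and $T=P(2A-B')$. Integration by parts gives two expressions for $I$:
\begin{equation}
I=\int(2TA+T'B)\,dz=\int P\,(B'^2+4B^2+4A^2)\,dz .
\end{equation}
The Cauchy--Schwarz inequality, applied to the first, gives
\begin{equation}
I^2\leq\int_{r<R}\frac{T'^2+6T^2}{Pq}\,dz\ \int Pq\,\Bigl(B^2+\frac23A^2\Bigr)dz .
\end{equation}
We apply Eq.~(\ref{hardy1}) to $B$ and Eq.~(\ref{hardy2}) to $A$. The last factor is then at most $\int P(B'^2+4B^2+4A^2)\,dz=I$. Since $L\geq6$, this completes the proof of Eq.~(\ref{lower_a}).

\subsection{Polar dipole}

Let $\Theta:=2\nu+2(1-s^2)/s$, so that $0<\Theta\leq6\nu$. Equations~(\ref{structure}) imply
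\begin{equation}
\Theta'+\eta\Theta=4e+\frac{2e}{s^2}+\Theta^2-\frac{2\Theta}{s},
\end{equation}
and therefore
\begin{equation}
\frac{T'^2+2T^2}{4e}-T^2-P\biggl(\frac{T^2}{P\Theta}\biggr)'
=\frac1{4e}\biggl(T'-\frac{4eT}{\Theta}\biggr)^2+\frac{T^2}{2e}\biggl(1-\frac{2e}{s\Theta}\biggr)^2\geq0 .
\end{equation}
We multiply by $(1-\Upsilon)/P\geq0$ and integrate over the body. The boundary term vanishes at the surface because $T(R)=0$. At the center it is of order $T^2/r$, which tends to zero for a flow of finite norm. With $\Upsilon'=6\nu\Upsilon\geq\Theta\Upsilon$, we find
\begin{equation}
\int\frac{1-\Upsilon}{P}\biggl(\frac{T'^2+2T^2}{4e}-T^2\biggr)dz\geq\int\frac{\Upsilon'T^2}{P\Theta}\,dz\geq\int\frac{\Upsilon T^2}{P}\,dz .
\end{equation}
This is the statement that $\Sigma\leq\|v\|^2_{1-\Upsilon}$, and it proves Eq.~(\ref{lower_b}).

\subsection{Bound on the Coriolis operator}
\label{app:strict}

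The equation $(P\Phi')'=2P\Phi$ implies that $\Phi'>0$. It also implies that
\begin{equation}
\bigl[e^{2z}P\,(2\Phi-\Phi')\bigr]'=2(1-s+3\nu)\,e^{2z}P\Phi>0,
\end{equation}
where $e^{2z}$ is the exponential function. The bracket vanishes at the center, and so $0<\Phi'/\Phi<2$. By Eq.~(\ref{W}), the eigenvalues of the Hermitian tensor $iW_{jk}$ are zero and
\begin{equation}
\pm\frac{\varpi}{N^2}\Bigl[4\cos^2\theta+(\Phi'/\Phi)^2\sin^2\theta\Bigr]^{1/2}.
\end{equation}
Away from the axis they are strictly smaller than $2\varpi/N^2$ in magnitude. This proves Eq.~(\ref{upper}).

To show that $\|\K\|<2$ when $|m|\geq2$, we first note that the form $\Sigma$ is compact. For a single harmonic this follows from Rellich's theorem, applied to $a_\ell$ or $T_\ell$. In addition, the contribution of degree $\ell$ is at most $(4\max e/L)\|v\|_1^2$, and this coefficient tends to zero as $\ell\to\infty$.

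Suppose now that there are unit vectors $v_i$ with $|K(v_i,v_i)|\to2$. Equations~(\ref{lower_a}) and (\ref{upper}) force $\|v_i\|^2_{1-\varpi}-\Sigma(v_i)\to0$. On a subsequence that converges weakly to $v$, compactness gives $\lim\|v_i\|^2_{1-\varpi}=\Sigma(v)\leq\|v\|^2_{1-\varpi}$. The norm $\|\cdot\|_{1-\varpi}$ is equivalent to that of ${\cal H}_m$, so the convergence is strong. The limit is a unit vector with $|K(v,v)|=2\geq2\|v\|^2_\varpi$, in contradiction with Eq.~(\ref{upper}).

\section{Matrix elements of the Coriolis operator}
\label{app:matrix}

We insert Eqs.~(\ref{W}) and (\ref{v_decomp}) in $K(w,v)$, and label the radial functions of $w$ with a tilde. The angular integrals follow from
\begin{subequations}
\begin{gather}
\cos\theta\,Y_\ell=Q_{\ell+1}Y_{\ell+1}+Q_\ell Y_{\ell-1},\qquad
\sin\theta\,\partial_\theta Y_\ell=\ell Q_{\ell+1}Y_{\ell+1}-(\ell+1)Q_\ell Y_{\ell-1},\\
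\oint\cos\theta\,\bar Y_{\ell'}^AY_{\ell A}=\tfrac12(L+L'-2)\oint\cos\theta\,\bar Y_{\ell'}Y_\ell,\qquad
\oint\cos\theta\,\varepsilon^{AB}\bar Y_{\ell'A}Y_{\ell B}=im\,\delta_{\ell\ell'},
\end{gather}
\end{subequations}
where the integrals are over the unit sphere. An asterisk denotes complex conjugation in the expressions below. Two axial flows couple only when their degrees are equal, and then
\begin{equation}
K(w,v)=-2m\int\frac{n\varpi}{N^2}\,\tilde U^*U\,dy .
\label{Kaa}
\end{equation}
The same rule applies to two polar flows, for which
\begin{equation}
K(w,v)=-m\int\frac1{nr^2}\biggl[2\Phi\,\frac{d\tilde T^*}{dy}\frac{dT}{dy}+L\dot\Phi\,\frac{d}{dy}\bigl(\tilde T^*T\bigr)\biggr]dy .
\label{Kpp}
\end{equation}
An axial flow $v$ of degree $\ell$ couples to a polar flow $w$ of degree $\ell+1$ or $\ell-1$, with the respective values
\begin{subequations}
\label{Kpa}
\begin{align}
K(w,v)&=-i\ell(\ell+2)\,Q_{\ell+1}\int\frac U{r^2}\biggl[2\Phi\,\frac{d\tilde T^*}{dy}+(\ell+1)\dot\Phi\,\tilde T^*\biggr]dy,\\
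K(w,v)&=-i(\ell^2-1)\,Q_\ell\int\frac U{r^2}\biggl[2\Phi\,\frac{d\tilde T^*}{dy}-\ell\,\dot\Phi\,\tilde T^*\biggr]dy .
\label{Kpa_b}
\end{align}
\end{subequations}
All other elements vanish or follow by Hermitian conjugation.

We conclude with the kernel of $\K$ for $m=0$. In this case Eqs.~(\ref{Kaa}) and (\ref{Kpp}) vanish, so the axial part of a zero mode is itself a zero mode. We write it as $\zeta(r,\theta)\,\partial_\phi$, and pair it with a polar flow whose stream function $\chi$ has compact support in the meridional half-disk. The condition $K=0$ becomes $\int\zeta\,d\Psi\wedge d\bar\chi=0$, with $\Psi:=\Phi\sin^2\theta$. Hence $\zeta$ is constant on the level curves of $\Psi$. Because $\Phi$ increases with $r$, each of these curves is connected within the body and symmetric about the equator. The function $\zeta$ is therefore even under reflection, and the flow contains axial harmonics of odd degree only. By Eq.~(\ref{overlap}), every zero mode is orthogonal to $v^\ir_\ell$ when $\ell$ is even, and $\Gamma_{\ell0}$ has no weight at $\lambda=0$.

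\end{document}
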